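\documentclass[preprint,12pt,3p]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{frontmatter}

\title{On the generalized Erd\H{o}s--Kneser conjecture and the chromatic number of Kneser hypergraphs with multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Color the $k$-subsets of an $n$-set so that among any $r$ sets of one color, repetitions allowed, some $s+1$ have a common element. In 1990, K.~S.~Sarkaria stated that at least $(sn-r(k-1))/(r-1)$ colors are needed, and in 2002, G.~M.~Ziegler extended the statement to arbitrary set systems. C.~Lange and Ziegler later found that the proofs work only when $s$ is smaller than the largest prime factor of $r$. Sarkaria's statement has since been known as the generalized Erd\H{o}s--Kneser conjecture.

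We prove both statements for all parameters. We also give a new coloring, governed by the continued fraction of $r/s$. It shows that Sarkaria's bound is exact when $r$ and $s$ are coprime and $rk/s\leq n\leq r(k-1)/(s-1)$. It gives the chromatic number for all $n$ and $k$ when $r\leq 11$, $s\leq 4$ or $r-s\leq 4$, and up to a factor $5/4$ in all other cases. As a further consequence, for every real $\rho>1$ we find the least number of families with fractional matching number below $\rho$ that cover all $k$-subsets. Finally, we derive a version of the lower bound for stable sets.
\end{abstract}

\end{frontmatter}

\section{Introduction}
We write $[n]=\{1,\ldots,n\}$. Let $\vec{s}=(s_1,\ldots,s_n)$ be a vector of non-negative integers with sum $|\vec{s}|$. A tuple $(X_1,\ldots,X_r)$ of not necessarily distinct subsets of $[n]$ is \emph{$\vec{s}$-disjoint} if each $i\in[n]$ belongs to at most $s_i$ of its entries. Suppose that $s_i<r$ for all $i$, and let $\mathcal{F}$ be a family of non-empty subsets of $[n]$. The \emph{Kneser hypergraph} $KG^r_{\vec{s}}(\mathcal{F})$ has vertex set $\mathcal{F}$, and its edges are the $\vec{s}$-disjoint $r$-tuples of members of $\mathcal{F}$. A coloring is \emph{proper} if no edge is monochromatic. The \emph{colorability defect} of $\mathcal{F}$ is
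\[
cd^r_{\vec{s}}(\mathcal{F})=|\vec{s}|-\max\sum_{l=1}^r|X_l|,
\]
where the maximum runs over the $\vec{s}$-disjoint $r$-tuples in which no $X_l$ contains a member of $\mathcal{F}$. If every $s_i$ equals $s$, we write $s$ for $\vec{s}$. If in addition $\mathcal{F}$ consists of all $k$-subsets of $[n]$, the hypergraph is denoted by $KG^r_s(n,k)$. Thus $KG^2_1(n,k)$ is the Kneser graph.

\subsection{History and Motivation}
Lov\'{a}sz~\cite{Lovasz} proved by topological means that the Kneser graph has chromatic number $n-2(k-1)$. Much of the later work asks how far this method gives exact answers, and it goes in two directions.

The first direction makes the vertex set smaller. A set $A\subseteq[n]$ is \emph{$q$-stable} if $q\leq|i-j|\leq n-q$ for all distinct $i,j\in A$. Schrijver~\cite{Schrijver} showed that the $2$-stable sets already need $n-2(k-1)$ colors. Bj\"{o}rner and de Longueville~\cite{BL} found the homotopy type of the corresponding neighborhood complex, and Daneshpajouh and Oszt\'{e}nyi~\cite{DO} did the same for sets with prescribed minimum gaps. See \cite{CPZ,Dan} for recent work on this side.

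The second direction changes the edges. Alon, Frankl and Lov\'{a}sz~\cite{AFL} confirmed a conjecture of Erd\H{o}s by determining the chromatic number of $KG^r_1(n,k)$. Dol'nikov~\cite{Dolnikov} for $r=2$, and K\v{r}\'{\i}\v{z}~\cite{Kriz} for all $r$, extended the lower bound to arbitrary families by means of the defect. Sarkaria~\cite{Sarkaria} introduced the multiplicity $s$ and stated part (i) below as a theorem. Ziegler~\cite{Ziegler} then stated part (ii), which contains all these results.

\begin{conjecture}[\cite{Sarkaria,Ziegler}]\label{conj}
Let $r\geq 2$.
\begin{itemize}
\item[(i)] If $1\leq s<r$ and $n\geq k\geq 1$, then
$\displaystyle \chi\left(KG^r_s(n,k)\right)\geq\left\lceil\frac{sn-r(k-1)}{r-1}\right\rceil.$
\item[(ii)] If $1\leq s_i<r$ for all $i$, then for every family $\mathcal{F}$ of non-empty subsets of $[n]$,
$\displaystyle \chi\left(KG^r_{\vec{s}}(\mathcal{F})\right)\geq\left\lceil\frac{cd^r_{\vec{s}}(\mathcal{F})}{r-1}\right\rceil.$
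\end{itemize}
\end{conjecture}

Both proofs are correct for prime $r$. However, Lange and Ziegler~\cite{LZ} (see also the erratum to \cite{Ziegler}) observed that the reduction to the prime case needs every multiplicity to be smaller than the largest prime factor of $r$. They also showed that repeated vertices have to be allowed in an edge, as they are here. Aslam, Chen, Coldren, Frick and Setiabrata~\cite{ACCFS} verified further cases of (i), the \emph{generalized Erd\H{o}s--Kneser conjecture}. To our knowledge, both parts have remained open in general.

Even for prime $r$, the chromatic number itself was not settled. Ziegler~\cite{Ziegler} gave a coloring that meets the bound in (i) when $s$ divides $r-1$. For other values of $s$, the two bounds grow at different rates as $n$ increases.

\subsection{Aims and objectives}
Our first aim is to remove every restriction on the multiplicities.

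\begin{theorem}\label{main}
Both parts of Conjecture~\ref{conj} are true.
\end{theorem}

Our second aim is the exact value of the chromatic number. It turns out that one should look at all fractions that are at least $r/s$, and not only at $r/s$ itself. For a real number $\rho>1$ and integers $k\geq1$ and $n\geq\rho k$, put
\[
U(n,k,\rho)=\max\left\{\left\lceil\frac{bn-a(k-1)}{a-1}\right\rceil \;:\; a,b \text{ positive integers},\ \frac{a}{b}\geq\rho\right\}.
\]
Lemma~\ref{arith} below shows how to compute this maximum by the Euclidean algorithm.

\begin{theorem}\label{chromatic}
Let $r>s\geq1$, $k\geq1$ and $n\geq rk/s$ be integers. Put $g=\gcd(r,s)$, $r_0=r/g$ and $s_0=s/g$, and write $\chi=\chi\left(KG^r_s(n,k)\right)$ and $U=U(n,k,r/s)$. Then
\[
\chi\leq U\leq\lceil 5\chi/4\rceil .
\]
Moreover, the following hold.
\begin{itemize}
\item[(a)] If $(s_0-1)n\leq r_0(k-1)$, or if $s_0$ divides $r_0-1$, then
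\[
\chi=U=\left\lceil\frac{s_0n-r_0(k-1)}{r_0-1}\right\rceil .
\]
\item[(b)] If $s_0\leq4$, or $r_0-s_0\leq4$, or $r_0\leq11$, or $g\geq r_0^2/16$, then $\chi=U$.
\end{itemize}
\end{theorem}

For example, for all $n\geq 5k/3$,
\[
\chi\left(KG^5_3(n,k)\right)=\max\left\{n-2(k-1),\ \left\lceil\frac{3n-5(k-1)}{4}\right\rceil\right\}.
\]
We do not know whether $\chi=U$ in the cases that Theorem~\ref{chromatic} leaves out. The closely related fractional problem, however, can be solved completely. The \emph{fractional matching number} of a family is the largest total weight of a non-negative weighting of its members in which the members containing any one element weigh at most $1$ together. The next theorem is the fractional counterpart of the Alon--Frankl--Lov\'{a}sz theorem.

\begin{theorem}\label{fractional}
Let $\rho>1$ be real, and let $k\geq1$ and $n\geq\rho k$ be integers. The least number of families with fractional matching number smaller than $\rho$ that cover all $k$-subsets of $[n]$ is $U(n,k,\rho)$.
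\end{theorem}

Finally, Corollary~\ref{stable} joins the two directions described above: for suitable $r$ and $s$, the stable sets alone already force Sarkaria's bound.

\subsection{Organization of the paper}
Section 2 recalls the topological tools and restates the problem in a form that is suited to induction. Theorem~\ref{main} is proved in Section 3. Section 4 contains the coloring, the proofs of Theorems~\ref{chromatic} and~\ref{fractional}, and the result on stable sets.

\section{Preliminaries, tools, and presentation}
Our reference for topological notions is \cite{Matousek}. The order complex of a poset $P$ is denoted by $\Delta(P)$. We use two standard facts on connectivity. The $(m-1)$-skeleton of a simplex with at least $m\geq 1$ vertices is $(m-2)$-connected, and the join of an $m$-connected complex and an $m'$-connected complex is $(m+m'+2)$-connected. The only other topological tool is Dold's theorem.

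\begin{theorem}[\cite{Dold}]\label{dold}
Let $p$ be a prime. Let $\mathcal{K}$ and $\mathcal{L}$ be finite simplicial complexes with free $\mathbb{Z}_p$-actions. If $\mathcal{K}$ is $m$-connected and $\dim\mathcal{L}\leq m$, then there is no $\mathbb{Z}_p$-equivariant map from $\mathcal{K}$ to $\mathcal{L}$.
\end{theorem}

From now on the ground set may be any finite set $N$, with multiplicities indexed by $N$. An \emph{up-set} is a family of subsets of $N$ that is closed under taking supersets. An up-set $\mathcal{U}$ is \emph{$(r,\vec{s})$-sparse} if no $\vec{s}$-disjoint $r$-tuple has all its entries in $\mathcal{U}$. In particular, a sparse up-set does not contain $\emptyset$. For $r\geq1$, consider the following statement.

\begin{quote}
$P(r)$: Let $N$ be a finite set, let $\vec{s}\in\{0,1,\ldots,r\}^N$, and let $\mathcal{U}_1,\ldots,\mathcal{U}_t$ be $(r,\vec{s})$-sparse up-sets. Then there is an $\vec{s}$-disjoint tuple $(X_1,\ldots,X_r)$, none of whose entries lies in $\mathcal{U}_1\cup\cdots\cup\mathcal{U}_t$, such that
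\[
\sum_{l=1}^r|X_l|\geq|\vec{s}|-t(r-1).
\]
\end{quote}

Unlike Conjecture~\ref{conj}, this statement admits the multiplicity $s_i=r$. The induction depends on this. Note that $P(1)$ holds, since we may take $X_1=\{i: s_i=1\}$.

\begin{lemma}\label{presentation}
If $P(r)$ holds, then both parts of Conjecture~\ref{conj} hold for this $r$.
\end{lemma}

\begin{proof}
Take a proper coloring of $KG^r_{\vec{s}}(\mathcal{F})$ with $t$ colors. Let $\mathcal{U}_j$ consist of the subsets of $[n]$ that contain a member of $\mathcal{F}$ of color $j$. Shrinking the entries of an $\vec{s}$-disjoint tuple keeps it $\vec{s}$-disjoint, so each $\mathcal{U}_j$ is $(r,\vec{s})$-sparse. No entry of the tuple given by $P(r)$ contains a member of $\mathcal{F}$. Hence $cd^r_{\vec{s}}(\mathcal{F})\leq t(r-1)$, which is part (ii). If $\mathcal{F}$ is the family of all $k$-sets, each entry has at most $k-1$ elements. So $sn-t(r-1)\leq r(k-1)$, which is part (i).
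\end{proof}

\section{The proof of the main theorem}

\subsection{The case of prime $r$}
Once the elements of full multiplicity are set aside, this case is due to Sarkaria~\cite{Sarkaria} and Ziegler~\cite{Ziegler}. We include the argument for completeness.

\begin{theorem}\label{prime}
The statement $P(p)$ holds for every prime $p$.
\end{theorem}

\begin{proof}
Let $Z=\{i: s_i=p\}$ and $N'=\{i: 0<s_i<p\}$, and let $\vec{s}\,'$ be the restriction of $\vec{s}$ to $N'$. Put
\[
\mathcal{U}'_j=\{X\subseteq N': X\cup Z\in\mathcal{U}_j\}.
\]
Adding $Z$ to every entry turns an $\vec{s}\,'$-disjoint $p$-tuple of subsets of $N'$ into an $\vec{s}$-disjoint one. So each $\mathcal{U}'_j$ is $(p,\vec{s}\,')$-sparse. The same operation increases the total size by $p|Z|=|\vec{s}|-|\vec{s}\,'|$, and therefore turns a solution for the $\mathcal{U}'_j$ into a solution for the $\mathcal{U}_j$. Thus we may assume that $0<s_i<p$ for all $i\in N$.

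Index the entries of a tuple by $\mathbb{Z}_p$, and identify $(X_l)_{l\in\mathbb{Z}_p}$ with the set $\{(i,l): i\in X_l\}$. The $\vec{s}$-disjoint tuples then form a simplicial complex $\mathcal{K}$ on $N\times\mathbb{Z}_p$. It is the join, over $i\in N$, of the $(s_i-1)$-skeleta of a simplex with $p$ vertices, so it is $(|\vec{s}|-2)$-connected. The group $\mathbb{Z}_p$ acts on $\mathcal{K}$ by shifting the second coordinate. Since $s_i<p$, it fixes no non-empty face, and so the action is free.

Call a face \emph{colorless} if none of its entries lies in any $\mathcal{U}_j$. Subfaces of colorless faces are colorless. Suppose that $P(p)$ fails, so that every colorless face has size at most
\[
m=|\vec{s}|-t(p-1)-1.
\]
The empty face is colorless, so $m\geq0$.

Let $Q_1$ be the poset of non-empty colorless faces. Let $Q_2$ be the poset of non-empty subsets of $[t]\times\mathbb{Z}_p$ that contain none of the sets $\{j\}\times\mathbb{Z}_p$. Both are ordered by inclusion. Let $Q$ be their disjoint union, with all of $Q_1$ placed below all of $Q_2$. The shift acts on $Q$ without fixed elements, so it acts freely on $\Delta(Q)$. A chain in $Q$ has at most $m+t(p-1)=|\vec{s}|-1$ elements, whence $\dim\Delta(Q)\leq|\vec{s}|-2$.

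For a non-empty face $\sigma=(X_l)_{l\in\mathbb{Z}_p}$ of $\mathcal{K}$, define
\[
\varphi(\sigma)=
\begin{cases}
\sigma\in Q_1, & \text{if $\sigma$ is colorless,}\\
\{(j,l): X_l\in\mathcal{U}_j\}\in Q_2, & \text{otherwise.}
\end{cases}
\]
The second value belongs to $Q_2$ because every $\mathcal{U}_j$ is sparse. The map $\varphi$ is equivariant, and it is order-preserving because every $\mathcal{U}_j$ is an up-set. So it induces an equivariant map from the barycentric subdivision of $\mathcal{K}$ to $\Delta(Q)$. This contradicts Theorem~\ref{dold}.
\end{proof}

\subsection{The case of composite $r$}
We follow the scheme of Alon, Frankl and Lov\'{a}sz~\cite{AFL} and K\v{r}\'{\i}\v{z}~\cite{Kriz}: first divide the ground set among $r_1$ groups, then divide the share of each group into $r_2$ sets. The difficulty with multiplicities is that a share should be able to hold an element several times, though never more than $r_2$ times. We achieve this by splitting each element into $r_2$ copies and distributing its multiplicity among them. The multiplicities that arise are not constant, and they may be full at either step.

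\begin{theorem}\label{product}
If $P(r_1)$ and $P(r_2)$ hold, then so does $P(r_1r_2)$.
\end{theorem}

\begin{proof}
Put $r=r_1r_2$, and let $N$, $\vec{s}$ and $\mathcal{U}_1,\ldots,\mathcal{U}_t$ be as in $P(r)$. Since $s_i\leq r_1r_2$, we can write
\[
s_i=s_{i,1}+\cdots+s_{i,r_2}\qquad\text{with integers }0\leq s_{i,c}\leq r_1 .
\]
These numbers form a multiplicity vector $\vec{s}_\ast$ on the ground set $N_\ast=N\times[r_2]$, and $|\vec{s}_\ast|=|\vec{s}|$. To each $Y\subseteq N_\ast$ we attach the multiplicity vector $\vec{y}(Y)$ on $N$ given by
\[
y_i(Y)=|\{c\in[r_2]:(i,c)\in Y\}|.
\]
Its entries lie in $\{0,\ldots,r_2\}$ and their sum is $|Y|$. If $(Y_1,\ldots,Y_{r_1})$ is $\vec{s}_\ast$-disjoint, then for every $i\in N$,
\[
\sum_{l=1}^{r_1}y_i(Y_l)=\sum_{c=1}^{r_2}|\{l:(i,c)\in Y_l\}|\leq\sum_{c=1}^{r_2}s_{i,c}=s_i .
\]
This has the following consequence.
\begin{itemize}
\item[($\ast$)] Let $(Y_1,\ldots,Y_{r_1})$ be $\vec{s}_\ast$-disjoint, and for each $l$ choose a $\vec{y}(Y_l)$-disjoint $r_2$-tuple of subsets of $N$. Then the concatenation of the chosen tuples is an $\vec{s}$-disjoint $r$-tuple.
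\end{itemize}

For $j\in[t]$, define
\[
\mathcal{V}_j=\{Y\subseteq N_\ast:\ \mathcal{U}_j\text{ is not }(r_2,\vec{y}(Y))\text{-sparse}\}.
\]
Enlarging $Y$ can only increase the entries of $\vec{y}(Y)$, so $\mathcal{V}_j$ is an up-set. It is also $(r_1,\vec{s}_\ast)$-sparse. Indeed, if all entries of an $\vec{s}_\ast$-disjoint $r_1$-tuple lay in $\mathcal{V}_j$, then ($\ast$) would give an $\vec{s}$-disjoint $r$-tuple with all entries in $\mathcal{U}_j$.

By $P(r_1)$, there is an $\vec{s}_\ast$-disjoint tuple $(Y_1,\ldots,Y_{r_1})$ with no entry in any $\mathcal{V}_j$ and with
\[
\sum_{l=1}^{r_1}|Y_l|\geq|\vec{s}|-t(r_1-1).
\]
Fix $l$. By the definition of $\mathcal{V}_j$, all of $\mathcal{U}_1,\ldots,\mathcal{U}_t$ are $(r_2,\vec{y}(Y_l))$-sparse. So $P(r_2)$ gives a $\vec{y}(Y_l)$-disjoint $r_2$-tuple with no entry in any $\mathcal{U}_j$ and with total size at least $|Y_l|-t(r_2-1)$. By ($\ast$), the concatenation of these $r_1$ tuples is $\vec{s}$-disjoint. Its total size is at least
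\[
|\vec{s}|-t(r_1-1)-r_1t(r_2-1)=|\vec{s}|-t(r-1),
\]
as required.
\end{proof}

Theorems~\ref{prime} and~\ref{product} show that $P(r)$ holds for every $r$. Together with Lemma~\ref{presentation}, this proves Theorem~\ref{main}.

\section{The chromatic number of $KG^r_s(n,k)$}
Fix a real number $\rho>1$ and integers $k\geq1$ and $n\geq\rho k$. Put $\kappa=k-1$. Call a non-zero vector $(x,y)$ of non-negative integers \emph{steep} if $\rho y>x$, and \emph{flat} otherwise. A sum of steep vectors is steep. For $e=(a,b)$ and $v=(w,h)$, write $\det(e,v)=ah-bw$. By integrality,
\begin{equation}\label{det}
\det(e,v)\geq1\qquad\text{whenever $e$ is flat and $v$ is steep.}
\end{equation}

We run the classical Stern--Brocot algorithm. Start with the flat vector $e=(1,0)$ and the steep vector $v=(0,1)$. At each step, replace $v$ by $e+v$ if this sum is steep, and replace $e$ by $e+v$ otherwise. The equality $\det(e,v)=1$ is preserved. The vector $v$ is replaced infinitely often, since $e+mv$ is steep for large $m$. Let $v_i=(w_i,h_i)$, for $i\geq0$, be its successive values, and put $e_i=(a_i,b_i)=v_{i+1}-v_i$. Then $v_1=(1,1)$, each $e_i$ is flat, and
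\begin{equation}\label{unimodular}
\det(e_i,v_i)=\det(e_i,v_{i+1})=\det(v_{i+1},v_i)=1 .
\end{equation}
In particular, the numbers $w_i$ increase and the slopes $h_i/w_i$ decrease. The slopes tend to $1/\rho$, because for $i\geq1$ we have
\[
0<\frac{h_i}{w_i}-\frac1\rho\leq\frac{h_i}{w_i}-\frac{b_i}{a_i}=\frac{1}{a_iw_i}.
\]

\begin{lemma}\label{arith}
There is a least index $i\geq1$ with $(h_{i+1}-1)/w_{i+1}>\kappa/n$. For this index we have $b_i\geq1$, and the number
\[
\tau=\frac{b_in-a_i\kappa}{a_i-1}
\]
satisfies $U(n,k,\rho)=\lceil\tau\rceil$. Moreover, $(n,\kappa+\tau)=xv_i+yv_{i+1}$ for some real numbers $x>0$ and $y\geq0$ with $x+y=\tau$.
\end{lemma}

\begin{proof}
The index exists because $(h_i-1)/w_i$ tends to $1/\rho>\kappa/n$. If $b_i=0$, then \eqref{unimodular} gives $h_{i+1}=1$, which the choice of $i$ excludes. So $a_i>b_i\geq1$. By the minimality of $i$ and the equality $h_1=1$, we have $(h_i-1)/w_i\leq\kappa/n$. Hence
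\[
(n,\kappa)=x\,(w_i,h_i-1)+y\,(w_{i+1},h_{i+1}-1)
\]
for some $x>0$ and $y\geq0$. Put $\tau'=x+y$, so that $(n,\kappa+\tau')=xv_i+yv_{i+1}$. By \eqref{det}, every flat vector $(a,b)$ satisfies
\[
a(\kappa+\tau')-bn\geq\tau',
\]
and by \eqref{unimodular} equality holds for $e_i$. Therefore $\tau'=\tau$, and $\tau$ is the largest value of $(bn-a\kappa)/(a-1)$ over the flat vectors with $b\geq1$.
\end{proof}

The colorings of Kneser, Erd\H{o}s and Ziegler split $[n]$ into blocks. All blocks but one catch the sets that meet them, and the last block catches the sets that lie inside it. In the next coloring, each block has a threshold of its own.

\begin{lemma}\label{coloring}
The $k$-subsets of $[n]$ can be colored with $U(n,k,\rho)$ colors so that every color class has fractional matching number smaller than $\rho$.
\end{lemma}

\begin{proof}
Let $t=U(n,k,\rho)=\lceil\tau\rceil\geq1$ and $z=(n,\kappa+t)$. The vector $z$ is steep, since $t\geq\tau$ and $(n,\kappa+\tau)$ is a non-negative combination of steep vectors. So $z$ lies in the cone spanned by $v_j$ and $v_{j+1}$ for some $j\geq0$. By \eqref{unimodular}, we have $z=\lambda v_j+\mu v_{j+1}$ with non-negative \emph{integers} $\lambda$ and $\mu$, and
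\[
\lambda+\mu=\det(e_j,z)=a_j(\kappa+t)-b_jn\geq t .
\]
The last inequality is trivial if $b_j=0$, and otherwise it follows from the definition of $U(n,k,\rho)$. Thus $z$ is a sum of at least $t$ steep vectors. After merging summands, we can write
\[
(n,\kappa+t)=\sum_{c=1}^t(n_c,\theta_c),\qquad \rho\,\theta_c>n_c\geq0 .
\]
Partition $[n]$ into sets $W_1,\ldots,W_t$ with $|W_c|=n_c$. Since $\sum_c(\theta_c-1)=k-1$, every $k$-set $A$ satisfies $|A\cap W_c|\geq\theta_c$ for some $c$. Give $A$ such a color $c$.

Consider a fractional matching of total weight $\nu$ in the class of color $c$. Summing the constraints over the elements of $W_c$ gives $\nu\theta_c\leq n_c$. Hence $\nu\leq n_c/\theta_c<\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fractional}]
Lemma~\ref{coloring} gives the upper bound. For the lower bound, let $a/b\geq\rho$. Giving weight $1/b$ to each entry of a $b$-disjoint $a$-tuple produces a fractional matching of weight $a/b\geq\rho$. So a cover by $t$ families with fractional matching number below $\rho$ yields a proper coloring of $KG^a_b(n,k)$ with $t$ colors. By Theorem~\ref{main}, we get $t\geq(bn-a\kappa)/(a-1)$.
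\end{proof}

For Theorem~\ref{chromatic}, we need to turn the edges of one hypergraph into edges of another.

\begin{lemma}\label{repeat}
Let $r>s$, $a$ and $b$ be positive integers with $a/b\geq r/s$. Then
\[
\chi\left(KG^r_s(n,k)\right)\geq\frac{bn-a\kappa}{a-1}
\]
in each of the following cases: \textup{(i)} $(a,b)=(r_0,s_0)$; \textup{(ii)} $b=1$; \textup{(iii)} $b=a-1$; \textup{(iv)} $sa-rb\geq b(a-b)$.
\end{lemma}

\begin{proof}
Write $r=ma+c$ with $0\leq c<a$. Given a $b$-disjoint $a$-tuple, repeat its first $c$ entries $m+1$ times and its other entries $m$ times. In the resulting $r$-tuple, each element lies in at most
\[
D=mb+\min\{b,c\}
\]
entries. If $D\leq s$, then every proper coloring of $KG^r_s(n,k)$ is a proper coloring of $KG^a_b(n,k)$, and Theorem~\ref{main} applies. So it remains to check that $D\leq s$.

In case (i), we have $c=0$ and $D=s$. In case (ii), we have $D=\lceil r/a\rceil\leq s$. In case (iii), we have $D=r-m$, and the hypothesis $a/b\geq r/s$ means that $r\geq a(r-s)$; so $m\geq r-s$. In case (iv),
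\[
aD=rb+a\min\{b,c\}-bc\leq rb+b(a-b)\leq sa . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chromatic}]
Take $\rho=r/s$. An edge of $KG^r_s(n,k)$ gives a fractional matching of weight $\rho$, so the coloring in Lemma~\ref{coloring} is proper. Hence $\chi\leq U$.

Let $i$, $\tau$, $x$ and $y$ be as in Lemma~\ref{arith}, and write $e_i=(a,b)$ and $v_i=(w,h)$. By \eqref{unimodular},
\begin{equation}\label{basis}
(r_0,s_0)=\alpha\,(a,b)+\beta\,(w,h),\qquad\text{where }\alpha=r_0h-s_0w,\quad \beta=s_0a-r_0b .
\end{equation}
We have $\beta\geq0$ because $e_i$ is flat. Also $\alpha-\beta=r_0h_{i+1}-s_0w_{i+1}\geq1$ because $v_{i+1}$ is steep. If $\beta=0$, then $(a,b)=(r_0,s_0)$, as both vectors are primitive.

We first prove (a). Put $\tau_0=(s_0n-r_0\kappa)/(r_0-1)$. By Lemma~\ref{repeat}(i), we have $\chi\geq\tau_0$, so it is enough to show that $\tau\leq\tau_0$.

Suppose that $(s_0-1)n\leq r_0\kappa$. If $\beta\geq1$, then \eqref{basis} gives
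\[
r_0=(\alpha-\beta)a+\beta w_{i+1}\geq(\alpha-\beta)+w_{i+1}=r_0h_{i+1}-(s_0-1)w_{i+1}.
\]
It follows that $\kappa/n<(h_{i+1}-1)/w_{i+1}\leq(s_0-1)/r_0$, a contradiction. So $\beta=0$ and $\tau=\tau_0$.

Suppose instead that $r_0-1=cs_0$ for an integer $c$. Then $(c,1)$ is steep, and
\[
(n,\kappa+\tau_0)=\tau_0\,(c,1)+\frac{\kappa}{s_0}\,(r_0,s_0).
\]
Applying $\det(e_i,\cdot)$ and using \eqref{det}, $\tau_0>0$ and $\beta\geq0$, we obtain $a(\kappa+\tau_0)-bn\geq\tau_0$. This says that $\tau\leq\tau_0$, and (a) is proved.

We turn to the remaining claims. If $\beta=0$, or $b=1$, or $a-b=1$, then Lemma~\ref{repeat} gives $\chi\geq\tau$, so $\chi=U$. We may therefore assume that
\[
\alpha>\beta\geq1,\qquad b\geq2,\qquad a-b\geq2 .
\]
Since $a$ and $b$ are coprime, we have $a\geq5$. The slope of $v_i$ is at most that of $v_1$, so $w\geq h\geq1$. Equality $w=h$ would give $h(a-b)=\det(e_i,v_i)=1$, so in fact $w\geq h+1\geq2$. Now \eqref{basis} yields
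\[
s_0\geq2b+h\geq5,\qquad r_0-s_0\geq2(a-b)+(w-h)\geq5,\qquad r_0\geq2a+w\geq12 .
\]
Thus none of the first three conditions in (b) holds. If the fourth one holds, then $a<r_0/2$ gives
\[
sa-rb=g\beta\geq r_0^2/16\geq a^2/4\geq b(a-b),
\]
and $\chi=U$ by Lemma~\ref{repeat}(iv). This proves (b).

Finally, \eqref{basis} shows that $r_0\geq\alpha a\geq5\alpha$. From $(n,\kappa+\tau)=xv_i+yv_{i+1}$ we get
\[
r_0(\kappa+\tau)-s_0n=x\alpha+y(\alpha-\beta)\leq\tau\alpha\leq\frac{r_0\tau}{5}.
\]
Hence $s_0n-r_0\kappa\geq\frac45r_0\tau$, and so $\chi\geq\tau_0\geq\frac45\tau$. Therefore $U=\lceil\tau\rceil\leq\lceil5\chi/4\rceil$.
\end{proof}

We now return to stable sets. Let $KG^r_s(n,k)_{q-\textit{stab}}$ be the subhypergraph of $KG^r_s(n,k)$ induced by the $q$-stable $k$-sets. Alon, Drewnowski and {\L}uczak~\cite{ADL} proved that if $q\geq2$ is a power of two and $n\geq qk$, then
\begin{equation}\label{adl}
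\chi\left(KG^q_1(n,k)_{q-\textit{stab}}\right)=\left\lceil\frac{n-q(k-1)}{q-1}\right\rceil .
\end{equation}
The case $q=2$ is Schrijver's theorem. Their result extends to multiplicities as follows.

\begin{corollary}\label{stable}
Let $q\geq2$ be a power of two that divides $r$, let $1\leq s\leq r/q$, and let $n\geq rk/s$. Then
\[
\chi\left(KG^r_s(n,k)_{q-\textit{stab}}\right)\geq\left\lceil\frac{sn-r(k-1)}{r-1}\right\rceil .
\]
If moreover $r$ and $s$ are coprime and $(s-1)n\leq r(k-1)$, then $KG^r_s(n,k)_{q-\textit{stab}}$ and $KG^r_s(n,k)$ have the same chromatic number.
\end{corollary}

\begin{proof}
Put $r_1=r/q$, and take a proper coloring with $t$ colors. There are $q$-stable $k$-sets because $n\geq qk$, so $t\geq1$. Let $\mathcal{V}_j$ consist of the subsets of $[n]$ that contain $q$ pairwise disjoint vertices of color $j$. This up-set is $(r_1,s)$-sparse, since otherwise there would be an edge of color $j$. By $P(r_1)$, there is a set $Y$ that lies in no $\mathcal{V}_j$ and satisfies
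\[
r_1|Y|\geq sn-t(r_1-1).
\]
Identify $Y$ with $[|Y|]$ in increasing order. A set that is $q$-stable in $[|Y|]$ is also $q$-stable in $[n]$. So our coloring induces a proper coloring of $KG^q_1(|Y|,k)_{q-\textit{stab}}$. It follows that
\[
|Y|\leq q(k-1)+t(q-1).
\]
Indeed, this is \eqref{adl} if $|Y|\geq qk$, and it follows from $t\geq1$ otherwise. Combining the two displayed inequalities gives $t(r-1)\geq sn-r(k-1)$. The last assertion follows from Theorem~\ref{chromatic}(a).
\end{proof}

The smallest pair not covered for all $n$ by Theorem~\ref{chromatic} is $(r,s)=(12,5)$. There the maximum defining $U$ can be attained at $(a,b)=(5,2)$, and the argument of Lemma~\ref{repeat} breaks down. If every two of five sets intersect, then a $5$-disjoint tuple made from these sets has at most eleven entries. We know of no coloring that takes advantage of this, so we ask the following.

\begin{question}
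Is $\chi\left(KG^r_s(n,k)\right)=U(n,k,r/s)$ for all $r>s\geq1$ and all $n\geq rk/s$?
\end{question}

\end{document}
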